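\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Symmetrization of Hessian equations without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper extends Talenti's comparison theorem to the $k$-Hessian equation on arbitrary bounded open sets, with no convexity assumption on the solution. We start with notation. Throughout, $n\ge3$ and $2\le k\le n-1$. For a real square matrix $M$, let $\sigma_j(M)$ be the sum of its principal $j\times j$ minors, and let
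\[
\Gamma_j=\{M=M^T:\ \sigma_1(M)>0,\dots,\sigma_j(M)>0\}.
\]
A $C^2$ function is $k$-convex if $D^2u\in\overline\Gamma_k$, and strictly $k$-convex if $D^2u\in\Gamma_k$. Let $F\subset\R^n$ be a smooth bounded open set, and let $h$ be the second fundamental form of $\partial F$, positive for balls. We write $F\in\cA_j$ if $h\in\Gamma_j$ everywhere on $\partial F$. Set
\[
Q_j(F)=\int_{\partial F}\sigma_j(h),\qquad q_j(r)=Q_j(B_r)=\binom{n-1}{j}|S^{n-1}|\,r^{n-1-j},
\]
so that $q_j'=(j+1)q_{j+1}$. For $j\le n-2$, the mean radius $r_j(F)$ is defined by $q_j(r_j(F))=Q_j(F)$.

We are interested in $k$-convex solutions of
\begin{equation}\label{eq:hess}
\sigma_k(D^2u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Let $f^\sharp$ be the radially decreasing rearrangement of $f$, extended by zero. The radial solution of $\sigma_k(D^2V)=f^\sharp$ in $B_R$ with zero boundary values is
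\begin{equation}\label{eq:V}
V(\rho)=-\int_\rho^R\Big(\frac{k}{q_{k-1}(\tau)}\int_{B_\tau}f^\sharp\Big)^{1/k}d\tau,\qquad \rho=|x|.
\end{equation}

Talenti compared $u$ with $V$ for the Laplacian \cite{Ta1} and for the planar Monge--Amp\`ere equation \cite{Ta2}. Tso treated the Hessian equations. His argument gives the following; see also \cite{MS}.

\begin{thm}[\cite{Ts}]\label{thm:tso}
Let $\Omega$ be smooth and strictly convex, and let $R=r_{k-2}(\Omega)$. If $u$ is a smooth solution of \eqref{eq:hess} with convex sublevel sets, then $V(r_{k-2}(\{u<t\}))\le t$ for $\min u<t<0$.
\end{thm}

The proof applies the Alexandrov--Fenchel inequality
\begin{equation}\label{eq:AF}
r_{k-2}(E)\le r_{k-1}(E)
\end{equation}
to every sublevel set. The equation itself only places these sets in $\cA_{k-1}$. Trudinger \cite{Tr2} developed the theory without convexity on the basis of his extension \cite{Tr1} of \eqref{eq:AF} to $\cA_{k-1}$, but the proof of that extension is incomplete; see \cite{GL,LL1}. Later work on this symmetrization assumes convex level sets \cite{DGX,MS,MPS}. For $2\le k\le n-1$ that property is known only for $k=2$, even when $\Omega$ is convex and $f$ is constant \cite{MPS}.

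Inequality \eqref{eq:AF} is now known for several classes of sets in $\cA_{k-1}$. Guan--Li \cite{GL} proved it for star-shaped sets, Li \cite{Li} for spiral-star-shaped sets, and Sheng--Wang \cite{SW} for a class of axisymmetric sets. For $k=2$ it holds for outward minimizing sets, by work of Huisken, Freire--Schwartz \cite{FS} and Agostiniani--Fogagnolo--Mazzieri \cite{AFM}. Very recently Li--Li proved it for $n=3$ \cite{LL2}, and for $k=n-1$ when the boundary is a topological sphere \cite{LL1}. These results supply the missing step in some cases with $k=2$. For $k\ge3$ none of them covers the sublevel sets of a general solution. To our knowledge, the comparison theorem has remained open in that range even on convex domains.

We solve this problem by measuring sets from the outside.

\begin{defn}\label{def:outer}
The outer radius of a compact set $K\subset\R^n$ is
\[
\varrho(K)=\inf\{r_{k-2}(F):\ K\subset F\in\cA_{k-1}\}.
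\]
For a bounded open set $\Omega$, let $\varrho(\Omega)$ be the supremum of $\varrho(K)$ over compact $K\subset\Omega$. We call $E\in\cA_{k-1}$ outward minimizing if $\varrho(\overline E)=r_{k-2}(E)$.
\end{defn}

If $\Omega\in\cA_{k-1}$, then $\varrho(\Omega)\le\varrho(\overline\Omega)\le r_{k-2}(\Omega)$. So the choice $R=r_{k-2}(\Omega)$ is allowed in our main theorem.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded open set, let $R\ge\varrho(\Omega)$ and $0\le f\in L^1(\Omega)$, and define $V$ by \eqref{eq:V}. Suppose that $u\in C^2(\Omega)\cap C(\overline\Omega)$ is nonnegative on $\partial\Omega$, and that $\sigma_k(D^2u)\le f$ almost everywhere on $\{D^2u\in\Gamma_k\}$. Then
\begin{equation}\label{eq:main}
V\big(\varrho(\{u\le t\})\big)\le t\qquad\text{for }\min u\le t<0 .
\end{equation}
In particular, $|\{u\le t\}|\le|\{V\le t\}|$ for $t<0$, and $\min u\ge V(0)$.

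If $u$ is a $k$-convex solution of \eqref{eq:hess} with $f>0$ and $\min u=V(0)$, then $\Omega$ is a ball up to a null set.
\end{thm}

Equality holds in \eqref{eq:main} when $\Omega=B_R$ and $u=V$. When $\Omega$ is convex, the regular sublevel sets of a smooth strictly $k$-convex solution are outward minimizing (Remark \ref{rem:examples}). Thus Theorem \ref{thm:tso} holds at regular levels without its convexity hypothesis on $u$.

Theorem \ref{thm:main} also applies to linear equations in nondivergence form. Suppose that $a^{ij}(x)M_{ij}\ge\sigma_k(M)^{1/k}$ for all $M\in\Gamma_k$, and that $a^{ij}u_{ij}\le g$ with $g\in L^k(\Omega)$. Then the hypothesis holds with $f=g_+^k$. This gives a sharp pointwise comparison for the operators considered by Kuo--Trudinger \cite{KT}.

Behind Theorem \ref{thm:main} is a P\'olya--Szeg\H o principle for arbitrary functions. Where $\nabla u\ne0$, let $h$ be the second fundamental form of the level set of $u$ with respect to $\nabla u/|\nabla u|$. Put $\mu_j[u]=\sigma_j(h)$ where $\nabla u\ne0$ and $h\in\Gamma_{k-1}$, and $\mu_j[u]=0$ elsewhere. We write $\mu=\mu_{k-1}$.

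\begin{thm}\label{thm:PS}
Let $\Omega$ be a bounded open set, and let $u\in C^2(\Omega)\cap C(\overline\Omega)$ be negative in $\Omega$ and zero on $\partial\Omega$. Define
\[
u^*(\rho)=\inf\{t\in[\min u,0):\ \varrho(\{u\le t\})\ge\rho\},\qquad 0\le\rho<\varrho(\Omega).
\]
Then $u^*$ is locally Lipschitz on $(0,\varrho(\Omega))$. For every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$,
\begin{equation}\label{eq:PS}
\int_\Omega\mu[u]\,\Phi(|\nabla u|)\,dx\ge\int_0^{\varrho(\Omega)}q_{k-1}(\rho)\,\Phi\big((u^*)'(\rho)\big)\,d\rho .
\end{equation}
\end{thm}

The right side is the same integral evaluated on the radial function $u^*(|x|)$. If $u$ is $k$-convex and $\Phi(\xi)=\xi^{k+1}$, the left side equals $k\int(-u)\sigma_k(D^2u)$. In that case \eqref{eq:PS} extends Tso's inequality for the Hessian integral.

The geometric input is the following substitute for \eqref{eq:AF}.

\begin{thm}\label{thm:geom}
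Every $E\in\cA_{k-1}$ satisfies $\varrho(\overline E)\le r_{k-1}(E)$. In particular, \eqref{eq:AF} holds for every outward minimizing $E\in\cA_{k-1}$.
\end{thm}

For $k=2$ this is essentially the theorem of \cite{AFM}. For $k\ge3$ it appears to be new. We do not prove \eqref{eq:AF} on all of $\cA_{k-1}$, and our argument does not need it.

The method comes from the work of Fang--Wei \cite{FW} on the $\sigma_2$ Yamabe problem for conic 4-spheres. They write the equation in block form along a level set, discard the off-diagonal entries, and apply Newton's inequality to the tangential block. The factor that remains integrates to the derivative of $\int|\nabla u|^3$ over the level set, while the divergence structure controls $\int H|\nabla u|^2$. Comparing these quantities at the extreme levels gives their sharp obstruction.

We apply this scheme to graphs of prescribed $k$-th curvature, where the sine $s$ of the slope angle replaces $|\nabla u|$. For $n=4$ and $k=2$ our two integrals are exactly $\int s^3$ and $\int Hs^2$. At one end the graph is almost rotationally symmetric, and at some level it is almost vertical. This yields Theorem \ref{thm:geom}. We then pass from sets to functions by means of the $k$-convex envelope of $e^{\lambda u}$. As $\lambda\to\infty$, the curvature of its level sets concentrates on the contact set.

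The idea of attacking \eqref{eq:AF} with prescribed curvature equations is Trudinger's \cite{Tr1}. Our pointwise inequality is related to the $p$-subharmonicity of $k$-convex functions \cite{TW}. For other monotone quantities along level sets of Hessian equations, see \cite{YZ} and its references.

Section 2 contains the divergence formulas and a growth property of the outer radius. Section 3 establishes the monotonicity formula and Theorem \ref{thm:geom}. Section 4 gives the key estimate, followed by the proofs of Theorems \ref{thm:PS} and \ref{thm:main}.

\section{Divergence formulas}

Let $T_j=\partial\sigma_{j+1}/\partial M$, with $T_{-1}=0$. Recall that $\Gamma_j$ is an open convex cone. Adding a nonnegative matrix preserves $\Gamma_j$ and does not decrease $\sigma_j$ on it. We also use the following standard facts.

\begin{lem}\label{lem:alg}
Let $M$ be a symmetric $n\times n$ matrix, let $\nu$ be a unit vector, and let $M'$ be the restriction of $M$ to $\nu^\perp$.
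\begin{enumerate}
\item If $M\in\Gamma_k$, then $M'\in\Gamma_{k-1}$. If $M'\in\Gamma_{k-1}$, then $M+\lambda\nu\otimes\nu\in\Gamma_k$ for all large $\lambda$.
\item If $h\in\Gamma_{k-1}$ has size $n-1$, then
\[
\frac{k}{n-k}\frac{\sigma_k(h)}{\sigma_{k-1}(h)}\le\frac{k-1}{n-k+1}\frac{\sigma_{k-1}(h)}{\sigma_{k-2}(h)},\qquad
\frac{T_{k-3}(h)}{\sigma_{k-2}(h)}\le\frac{T_{k-2}(h)}{\sigma_{k-1}(h)} .
\]
\end{enumerate}
\end{lem}

Part (1) rests on the identity $\sigma_j(M+\lambda\nu\otimes\nu)=\sigma_j(M)+\lambda\sigma_{j-1}(M')$. Part (2) is Newton's inequality, applied to the eigenvalues of $h$ and to the same list with one entry removed.

Let $w$ be a $C^2$ function. At a point where $\xi=|\nabla w|>0$, put $\nu=\nabla w/\xi$ and choose an orthonormal frame $e_1,\dots,e_{n-1},\nu$. For a vector field $X=\gamma(\xi)\nu$ we have
\begin{equation}\label{eq:block}
D^2w=\begin{pmatrix}\xi h&y\\ y^T&w_{\nu\nu}\end{pmatrix},\qquad
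DX=\begin{pmatrix}\gamma h&\gamma y/\xi\\ \gamma'y^T&\gamma'w_{\nu\nu}\end{pmatrix},
\end{equation}
where $y_i=w_{i\nu}$. Expanding the principal minors gives
\begin{equation}\label{eq:split}
\sigma_j(DX)=\gamma^j\sigma_j(h)+\gamma^{j-1}\gamma'\big\{w_{\nu\nu}\sigma_{j-1}(h)-\xi^{-1}T_{j-2}(h)y\cdot y\big\}.
\end{equation}

The matrix $T_{j-1}(DX)$ is divergence free \cite{Re}. Its $\nu\nu$ entry is $\sigma_{j-1}$ of the tangential block of $DX$. Let $G$ be a smooth bounded open set, and let $X\in C^1(\overline G)$ equal $\gamma$ times the outer unit normal on $\partial G$. It follows that
\begin{equation}\label{eq:div}
j\int_G\sigma_j(DX)=\int_{\partial G}\gamma^j\sigma_{j-1}(h).
\end{equation}
Next, put
\[
J[w]=T_{k-1}(D^2w)\nabla w\cdot\nabla w=\sigma_{k-1}(h)|\nabla w|^{k+1}.
\]
If $w\in C^{1,1}_{\rm loc}$, $\phi$ is Lipschitz, and $\phi(w)$ has compact support, then
\begin{equation}\label{eq:energy}
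k\int\phi(w)\,\sigma_k(D^2w)=-\int\phi'(w)\,J[w].
\end{equation}
Both formulas extend from the smooth case by mollification.

We shall glue functions with a regularized maximum. This is a smooth convex function $\mathfrak m(x,y)\ge\max(x,y)$, nondecreasing in each variable, with $\mathfrak m_x+\mathfrak m_y=1$ and with $\mathfrak m=\max$ for $|x-y|\ge1$. The regularized maximum of two strictly $k$-convex functions is strictly $k$-convex.

\begin{lem}\label{lem:growth}
Let $F\in\cA_{k-1}$, and let $v\in C^\infty(\overline F)$ be strictly $k$-convex.
\begin{enumerate}
\item For $1\le j\le k-1$, we have $j\int_F\mu_j[v]\le Q_{j-1}(F)$.
\item If $K\subset F$ is compact and nonempty, and $t>\max_Kv$, then
\[
(k-1)\int_{F\cap\{v>t\}}\mu[v]\le Q_{k-2}(F)-q_{k-2}(\varrho(K)).
\]
\item If $E\Subset F$ is a smooth open set, and $v$ is constant on $\partial E$ with positive outer normal derivative, then $Q_{k-2}(E)\le Q_{k-2}(F)$. Here $v$ need only be defined on $\overline F\setminus E$.
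\end{enumerate}
\end{lem}

\begin{proof}
Let $d$ be the signed distance to $\partial F$, negative in $F$. By Lemma \ref{lem:alg}(1), $d+Ad^2$ is strictly $k$-convex near $\partial F$ for some $A>0$. For small $\delta>0$ put $F_\delta=\{d<-\delta\}$. Choose $L$ so large that
\[
v_1=\max v+2+L(d+Ad^2)
\]
is less than $v-2$ on $\partial F_\delta$. Let $\tilde v=v$ on $F_\delta$, and $\tilde v=\mathfrak m(v,v_1)$ on $\overline F\setminus F_\delta$. Then $\tilde v$ is smooth and strictly $k$-convex, and $\tilde v=v_1$ near $\partial F$.

Apply \eqref{eq:split} to $X_\eps=\nabla\tilde v/\sqrt{\eps^2+\xi^2}$, where $\xi=|\nabla\tilde v|$, and also to $\nabla\tilde v$ itself. Eliminating the term in braces gives
\[
\sigma_j(DX_\eps)=\frac{\xi^{j+2}\mu_j[\tilde v]+\eps^2\sigma_j(D^2\tilde v)}{(\eps^2+\xi^2)^{1+j/2}}\ge0,\qquad 1\le j\le k-1 .
\]
This identity also holds at critical points. Suppose that $G\Subset F$ is either empty, or a smooth open set on whose boundary $\tilde v$ is constant with positive outer normal derivative. Use \eqref{eq:div} on $F\setminus\overline G$ and let $\eps\to0$. By Fatou's lemma,
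\[
j\int_{F\setminus G}\mu_j[\tilde v]\le Q_{j-1}(F)-Q_{j-1}(G).
\]

For (1), take $G=\emptyset$ and let $\delta\to0$. For (3), take $G=E$. For (2), assume $K\subset F_\delta$ and take $G=\{\tilde v<t'\}$, where $t'<t$ is a regular value slightly above $\max_Kv$. Then $K\subset G\in\cA_{k-1}$, so $Q_{k-2}(G)\ge q_{k-2}(\varrho(K))$. Moreover, $F_\delta\cap\{v>t\}\subset F\setminus G$. Now let $\delta\to0$.
\end{proof}

\begin{rem}\label{rem:examples}
By Lemma \ref{lem:growth}(3), a bounded regular sublevel set of a smooth strictly $k$-convex function on $\R^n$ is outward minimizing. A strictly star-shaped $E\in\cA_{k-1}$ is also outward minimizing: take for $v$ a high power of its gauge function.

Now let $\Omega$ be convex, let $u$ be a smooth strictly $k$-convex solution of \eqref{eq:hess}, and let $t<0$ be a regular value. There is a smooth function $\ell$ on $\R^n$ with $D^2\ell>0$, such that $\ell<\min u-1$ on $\{u\le t/2\}$ and $\ell>1$ outside a compact subset of $\Omega$. The function $\mathfrak m(u,\ell)$, extended by $\ell$, shows that $\{u<t\}$ is outward minimizing.
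\end{rem}

\section{Level sets and a monotonicity formula}

For a function $w$, put
\[
X=\frac{\nabla w}{\sqrt{1+|\nabla w|^2}},\qquad s=|X|,\qquad \cK[w]=\sigma_k(DX).
\]
The eigenvalues of $DX$ are the principal curvatures of the graph of $w$. We call $w$ admissible if $\sigma_j(DX)>0$ for $1\le j\le k$. By \eqref{eq:block}, $DX$ is conjugate to a symmetric matrix whose tangential block is $sh$. Hence the level sets of an admissible function satisfy $h\in\Gamma_{k-1}$.

We need the following existence theorem. It is a special case of \cite[Theorem 2]{LC}, combined with Schauder theory, and goes back to \cite{CNS5,Iv}.

\begin{thm}[\cite{LC}]\label{thm:exist}
Let $B$ be a ball, and let $\Psi(x,z)\in C^\infty(\overline B\times\R)$ satisfy $\Psi>0$ and $\Psi_z\ge0$. Suppose that $\underline w\in C^\infty(\overline B)$ satisfies $D^2\underline w>0$ and $\cK[\underline w]\ge\Psi(x,\underline w)$. Then there is an admissible $w\in C^\infty(\overline B)$ with $\cK[w]=\Psi(x,w)$ in $B$ and $w=\underline w$ on $\partial B$.
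\end{thm}

We also use the comparison principle. If $w_1,w_2$ are admissible on a bounded domain, $\cK[w_1]\ge\cK[w_2]$, and $w_1\le w_2$ on the boundary, then $w_1\le w_2$. Indeed, the gradients agree at an interior maximum of $w_1-w_2$. All convex combinations of $w_1$ and $w_2$ are therefore admissible near that point, and the strong maximum principle applies.

Now set
\[
p=\frac{k(n-k+1)}{n-k},\qquad\alpha=\frac{p}{k-1}>1,\qquad Y=|X|^{\alpha-1}X,
\]
and
\[
P(t)=\int_{\{w=t\}}s^p\,\sigma_{k-2}(h).
\]
The next lemma is our form of the estimate of Fang--Wei.

\begin{lem}\label{lem:mono}
If $w$ is admissible, then wherever $\nabla w\neq0$,
\begin{equation}\label{eq:key}
\frac{\sigma_{k-1}(DY)}{s^p\,\sigma_{k-2}(h)}\ge\alpha\,\frac{\cK[w]}{s^k\,\sigma_{k-1}(h)}>0 .
\end{equation}
If moreover $w\in C^\infty(\overline B_R)$ and $w=M$ on $\partial B_R$, then $P(t)\le P(M)$ for every regular value $t<M$.
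\end{lem}

\begin{proof}
Regard $s$ as a function of $\xi$, and let
\[
N_j=w_{\nu\nu}-\frac{T_{j-2}(h)y\cdot y}{\xi\,\sigma_{j-1}(h)}.
\]
By \eqref{eq:split}, with $\gamma=s$ and then $\gamma=s^\alpha$,
\[
\frac{\cK[w]}{s^k\sigma_{k-1}(h)}=\frac{\sigma_k(h)}{\sigma_{k-1}(h)}+\frac{s'}{s}N_k,\qquad
\frac{\sigma_{k-1}(DY)}{s^p\sigma_{k-2}(h)}=\frac{\sigma_{k-1}(h)}{\sigma_{k-2}(h)}+\alpha\frac{s'}{s}N_{k-1}.
\]
Lemma \ref{lem:alg}(2) says that $\sigma_{k-1}/\sigma_{k-2}\ge\alpha\,\sigma_k/\sigma_{k-1}$ and $N_{k-1}\ge N_k$. This proves \eqref{eq:key}.

The field $Y$ is $C^1$, and $DY=0$ at critical points of $w$. An admissible function has no interior maximum, so $w<M$ in $B_R$. By \eqref{eq:div},
\[
P(M)-P(t)=(k-1)\int_{\{t<w<M\}}\sigma_{k-1}(DY)\ge0.\qedhere
\]
\end{proof}

We now construct arbitrarily tall graphs whose boundary slope is controlled by $Q_{k-1}(E)$.

\begin{lem}\label{lem:graph}
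Let $E\in\cA_{k-1}$ with $\overline E\subset B_1$, and let $r>r_{k-1}(E)$. There is $R>4$ such that, for every $M>0$, some admissible $w\in C^\infty(\overline B_R)$ satisfies
\[
w\le0\ \text{ on }\overline E,\qquad w=M\ \text{ and }\ s^k\le(r/R)^{n-k}\ \text{ on }\partial B_R .
\]
\end{lem}

\begin{proof}
Fix numbers $r_{k-1}(E)<\rho_0<\rho_1<r$. We first build a barrier. Let $d$ be the signed distance to $\partial E$, positive outside $E$. For small $\delta>0$, choose a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,0]$, $\zeta<1$ on $(-\infty,\delta)$, and $\zeta=1$ on $[\delta,\infty)$. On $E_\delta=\{d<\delta\}$ define
\[
\psi=\int_0^{d}\frac{\zeta(\tau)}{\sqrt{1-\zeta(\tau)^2}}\,d\tau .
\]
Then $\psi\ge0$, $\psi=0$ on $\overline E$, and $\psi\to\infty$ at $\partial E_\delta$. The field $X$ of $\psi$ is $\zeta(d)\nabla d$. Hence
\[
\cK[\psi]=\zeta^k\sigma_k(h)+\zeta^{k-1}\zeta'\sigma_{k-1}(h),
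\]
where $h$ refers to the level sets of $d$. This function is bounded, and the coarea formula gives $k\int_{E_\delta}|\cK[\psi]|\le Q_{k-1}(E)+O(\delta)$. We may therefore fix $\delta$ and $0\le g\in C_c^\infty(B_1)$ such that
\[
g\ge\cK[\psi]\ \text{ on }E_\delta,\qquad k\int g<q_{k-1}(\rho_0).
\]

Next we choose $R$. For $\eta\ge0$ and $i=0,1$, define on $[R/2,R]$
\[
s_i(\tau)^k=(\rho_i/\tau)^{n-k}+\binom nk^{-1}\eta\,\tau^k,\qquad
W_i(\tau)=M-\int_\tau^R\frac{s_i}{\sqrt{1-s_i^2}} .
\]
These functions are defined when $R$ is large and $\eta$ is small. For a radial field $s(\tau)\,x/\tau$ with $\tau=|x|$, one has
\[
\sigma_k(DX)=\frac1k\binom{n-1}{k-1}\tau^{1-n}\big(\tau^{n-k}s^k\big)'.
\]
Thus $\cK[W_i]=\eta$, and $W_i$ is admissible if $\eta>0$. When $\eta=0$,
\[
\lim_{R\to\infty}\frac{M-W_1(R/2+2)}{M-W_0(R/2)}=\Big(\frac{\rho_1}{\rho_0}\Big)^{(n-k)/k}>1 .
\]
So we can fix $R>4$, independent of $M$, such that
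\begin{equation}\label{eq:radial}
W_0(R/2)\ge W_1(R/2+2)\qquad\text{for all small }\eta\ge0 .
\end{equation}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Given $M$, consider
\begin{equation}\label{eq:pde}
\cK[w]=\eta+g(x)\chi(w)\ \text{ in }B_R,\qquad w=M\ \text{ on }\partial B_R .
\end{equation}
The paraboloid $M+(M+1)(|x|^2-R^2)/(R^2-1)$ is at most $-1$ on $B_1$. It is therefore a subsolution for small $\eta>0$, and Theorem \ref{thm:exist} gives an admissible solution $w$.

Suppose that $w-\psi$ had a positive maximum in $E_\delta$. At that point $w>0$, $\nabla w=\nabla\psi$ and $D^2w\le D^2\psi$. This would give $g\ge\cK[\psi]\ge\cK[w]=\eta+g$, which is impossible. Hence $w\le0$ on $\overline E$.

By \eqref{eq:div}, for small $\eta$,
\[
\binom{n-1}{k-1}R^{1-k}\int_{\partial B_R}s^k\le k\int g+k\eta|B_R|<q_{k-1}(\rho_0).
\]
So $s<s_0(R)$ somewhere on $\partial B_R$. By the comparison principle on $\{R/2<|x|<R\}$, there is a point $x_0$ with $|x_0|=R/2$ and $w(x_0)>W_0(R/2)$.

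We spread this lower bound over a sphere by Alexandrov reflection. Let $|x|=R/2+2$. The hyperplane bisecting $x_0$ and $x$ has distance
\[
\frac{|x|^2-|x_0|^2}{2|x-x_0|}\ge\frac{|x|-|x_0|}{2}=1
\]
from the origin. Consider the cap of $B_R$ that it cuts off and that contains $x$. There $\cK[w]=\eta$, while the reflection $\tilde w$ of $w$ satisfies $\cK[\tilde w]\ge\eta$. Also $\tilde w\le w$ on the boundary of the cap. Hence $w(x)\ge\tilde w(x)=w(x_0)$.

By \eqref{eq:radial}, we now have $w\ge W_1$ on $\{|x|=R/2+2\}$. The comparison principle extends this to the annulus out to $\partial B_R$. Thus $s\le s_1(R)$ on $\partial B_R$. Finally, $s_1(R)^k\le(r/R)^{n-k}$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
After scaling, we may assume $\overline E\subset B_1$. Fix $r>r_{k-1}(E)$, and take $R$, $M$ and $w$ as in Lemma \ref{lem:graph}. For regular values $t<M$, Lemma \ref{lem:mono} gives
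\begin{equation}\label{eq:Pbound}
P(t)\le\binom{n-1}{k-2}|S^{n-1}|R^{n-k+1}(r/R)^{n-k+1}=q_{k-2}(r).
\end{equation}

We claim that $\int_{B_R}\mu_{k-2}[w]\le C_R$, with $C_R$ independent of $M$. This is clear for $k=2$. For $k\ge3$, consider the relatively open sets
\[
\{x\in\overline B_R:\ D^2w+\lambda\nabla w\otimes\nabla w\in\Gamma_k\}.
\]
They increase with $\lambda$, and they contain the critical points of $w$. By Lemma \ref{lem:alg}(1) they cover $\overline B_R$. So $e^{\lambda w}$ is strictly $k$-convex for large $\lambda$, and the claim follows from Lemma \ref{lem:growth}(1).

By the coarea formula and Sard's theorem, there is a regular value $t\in(0,M)$ with
\[
\int_{\{w=t\}}\frac{\sigma_{k-2}(h)}{|\nabla w|}\le\frac{2C_R}{M}.
\]
The set $F=\{w<t\}$ belongs to $\cA_{k-1}$ and contains $\overline E$. Since $1-s^p\le p(1-s)\le p/|\nabla w|$, inequality \eqref{eq:Pbound} yields
\[
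Q_{k-2}(F)\le q_{k-2}(r)+\frac{2pC_R}{M}.
\]
Let $M\to\infty$, and then let $r\to r_{k-1}(E)$.
\end{proof}

Since $\cA_{j}\subset\cA_{j-1}$, we can apply Theorem \ref{thm:geom} successively with $k-1,\dots,2$ in place of $k$. It follows that every compact $K$ lies in smooth bounded open sets $G$ with
\begin{equation}\label{eq:perim}
r_0(G)\le\varrho(K)+\eps,\qquad\eps>0\text{ arbitrary}.
\end{equation}
The isoperimetric inequality then gives
\begin{equation}\label{eq:vol}
|K|\le|B_{\varrho(K)}| .
\end{equation}
Inequality \eqref{eq:vol} also follows from the results of Chang--Wang \cite{CW} and Qiu \cite{Q}.

\section{Proof of main theorems}

We begin with the key estimate. Let $u$ be as in Theorem \ref{thm:PS}, and write
\[
m=\min u,\qquad r(t)=\varrho(\{u\le t\}),\qquad q=q_{k-1}.
\]

\begin{lem}\label{lem:master}
For $m\le a<b<0$ and $\theta\ge0$,
\begin{equation}\label{eq:master}
\int_{\{a<u<b\}}\mu[u]\,(|\nabla u|-\theta)_+\ge(b-a)\,q(r(a))-\theta\int_{r(a)}^{r(b)}q(\tau)\,d\tau .
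\end{equation}
\end{lem}

\begin{proof}
By monotone convergence we may assume $\theta>0$. Fix $R_0$ with $\overline\Omega\subset B_{R_0}$, and extend $u$ by zero. For $\lambda\ge1$ put
\[
\Psi=e^{\lambda\min(u,b)}+(|x|-R_0)_+^2 .
\]
This function is semiconcave on $\R^n$. That is, for some $C$,
\[
\Psi(x+y)+\Psi(x-y)-2\Psi(x)\le C|y|^2 .
\]

We use nonsmooth $k$-convex functions in the sense of \cite{TW}. These are the subharmonic functions whose mollifications are $k$-convex. The notion is local. It is preserved by averages, by maxima, and by upper regularizations of suprema that are locally bounded above.

Let $v$ be the largest such function on $\R^n$ with $v\le\Psi$. The convex function $e^{\lambda m}+(|x|-R_0)_+^2$ is a competitor. Hence $v>0$ and $\{v<1\}\subset B_{R_0+1}$. Following the translation argument of \cite{BT}, note that
\[
\tfrac12\big(v(x+y)+v(x-y)-C|y|^2\big)
\]
is also a competitor, so it is at most $v(x)$. Thus $v$ is semiconcave. Being subharmonic as well, it is $C^{1,1}$.

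Moreover,
\begin{equation}\label{eq:maximal}
\sigma_k(D^2v)=0\quad\text{almost everywhere on }\{v<\Psi\}.
\end{equation}
Otherwise $v$ would have a second order Taylor polynomial $\Pi$, with $D^2\Pi\in\Gamma_k$, at a point $x_0$ where $v<\Psi$. Take $\kappa>0$ small, and then $\delta>0$ small. On $B_\delta(x_0)$, replace $v$ by its maximum with $\Pi+\kappa(\delta^2/2-|x-x_0|^2)$. This produces a competitor that exceeds $v$ at $x_0$, a contradiction.

Define
\[
\bar u=\lambda^{-1}\log v,\qquad U=\{\bar u<b\}\subset B_{R_0+1},\qquad\cC=U\cap\{v=\Psi\}.
\]
Then $\bar u\le u$ on $\Omega$, and $\cC\subset\{u<b\}$. On $\cC$ we have $\bar u=u$, and the first and second derivatives of these functions agree almost everywhere.

Apply \eqref{eq:energy} to $v$, with $\phi(z)=k^{-1}(z^{-k}-e^{-k\lambda b})_+$. Since $J[v]=(\lambda v)^{k+1}J[\bar u]$, we obtain from \eqref{eq:maximal}
\[
\lambda^{k+1}\int_UJ[\bar u]\le\int_{\cC}v^{-k}\sigma_k(D^2v)=\lambda^k\int_{\cC}\big(\sigma_k(D^2u)+\lambda J[u]\big).
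\]
The integrals of $J$ over $\cC$ cancel, which leaves
\begin{equation}\label{eq:off}
\int_{U\setminus\cC}J[\bar u]\le\frac{C_1}{\lambda},\qquad C_1=\int_{\{u\le b\}}|\sigma_k(D^2u)| .
\end{equation}

Let $v_\eps$ be a radial mollification of $v$ plus $\eps|x|^2$, and let $u_\eps=\lambda^{-1}\log v_\eps$. Then $v_\eps\ge v$, and $v_\eps$ is smooth and strictly $k$-convex. As $\eps\to0$, we have $v_\eps\to v$ in $C^1_{\rm loc}$, and $D^2v_\eps\to D^2v$ boundedly and almost everywhere. Write $\mu_\eps=\mu[v_\eps]=\mu[u_\eps]$. Fix $a'\in(a,b)$ and put
\[
S=\{a'<u_\eps<b\}\subset U.
\]
For small $\eps$ we have $u_\eps<a'$ on $\{u\le a\}$.

For a regular value $t\in(a',b)$, the set $\{u_\eps<t\}$ belongs to $\cA_{k-1}$ and contains $\{u\le a\}$. By Theorem \ref{thm:geom}, its $Q_{k-1}$ is at least $q(r(a))$. The coarea formula gives
\begin{equation}\label{eq:a}
(b-a')\,q(r(a))\le\int_S\mu_\eps|\nabla u_\eps| .
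\end{equation}
We estimate the right side separately off $\cC$ and on $\cC$.

By Lemma \ref{lem:growth}(1), $\int_{B_{R_0+1}}\mu_\eps\le q_{k-2}(R_0+1)$. H\"older's inequality and \eqref{eq:off} therefore give
\begin{equation}\label{eq:b}
\limsup_{\eps\to0}\int_{S\setminus\cC}\mu_\eps|\nabla u_\eps|\le q_{k-2}(R_0+1)^{\frac{k}{k+1}}\Big(\frac{C_1}{\lambda}\Big)^{\frac1{k+1}} .
\end{equation}

On $\cC$ we use $|\nabla u_\eps|\le\theta+(|\nabla u_\eps|-\theta)_+$. Note that $S\cap\cC\subset\{a<u<b\}$. Apply Lemma \ref{lem:growth}(2) to $v_\eps$, with $K=\{u\le a\}$ and with any $F\in\cA_{k-1}$ containing $\{u\le b\}$. Taking the infimum over $F$, we get
\begin{equation}\label{eq:c}
\int_{S\cap\cC}\mu_\eps\le\frac{q_{k-2}(r(b))-q_{k-2}(r(a))}{k-1}=\int_{r(a)}^{r(b)}q(\tau)\,d\tau .
\end{equation}
The functions $\mu_\eps(|\nabla u_\eps|-\theta)_+$ are bounded uniformly in $\eps$, because $\theta>0$. Almost everywhere on $\cC$ they converge to $\mu[u](|\nabla u|-\theta)_+$. Hence
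\begin{equation}\label{eq:d}
\limsup_{\eps\to0}\int_{S\cap\cC}\mu_\eps(|\nabla u_\eps|-\theta)_+\le\int_{\{a<u<b\}}\mu[u](|\nabla u|-\theta)_+ .
\end{equation}
Combine \eqref{eq:a}--\eqref{eq:d}. Let $\eps\to0$, then $a'\to a$, and finally $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
By \eqref{eq:vol}, $r(t)>0$ for $t>m$. Taking $\theta$ large in \eqref{eq:master} shows that $r$ is strictly increasing. It follows that $u^*(\rho)\to m$ as $\rho\to0$, and $u^*(\rho)\to0$ as $\rho\to\varrho(\Omega)$.

Let $0<\rho_1<\rho_2<\varrho(\Omega)$, and put $t_i=u^*(\rho_i)$. If $t_1<a<b<t_2$, then $\rho_1\le r(a)\le r(b)<\rho_2$. So \eqref{eq:master} gives
\begin{equation}\label{eq:local}
\int_{\{t_1<u<t_2\}}\mu[u](|\nabla u|-\theta)_+\ge q(\rho_1)(t_2-t_1)-\theta\,q(\rho_2)(\rho_2-\rho_1).
\end{equation}
This is trivially true if $t_1=t_2$. The choice $\theta=\max_{\{u\le t_2\}}|\nabla u|$ shows that $u^*$ is locally Lipschitz.

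We may assume that the left side of \eqref{eq:PS} is finite. Consider the nondecreasing function
\[
N(\rho)=\int_{\{u<u^*(\rho)\}}\mu[u]\,\Phi(|\nabla u|).
\]
Suppose that $N$ and $u^*$ are differentiable at $\rho$, and that $z=(u^*)'(\rho)$ satisfies $\Phi(z)>0$. Let $c>0$ be a subgradient of $\Phi$ at $z$, and put $\theta=z-\Phi(z)/c$. Then $\theta\ge0$, and $\Phi(\xi)\ge c(\xi-\theta)_+$ for all $\xi\ge0$. By \eqref{eq:local},
\[
N'(\rho)\ge c\,q(\rho)(z-\theta)=q(\rho)\Phi(z).
\]
Therefore
\begin{equation}\label{eq:diff}
N'(\rho)\ge q(\rho)\,\Phi\big((u^*)'(\rho)\big)\qquad\text{for almost every }\rho .
\end{equation}
Integrating gives \eqref{eq:PS}.
\end{proof}

We can now prove the comparison theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $u$ is a $k$-convex solution of \eqref{eq:hess} and is negative in $\Omega$. Take $\Phi(\xi)=\xi^{k+1}$. By \eqref{eq:energy},
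\[
N(\rho)=k\int_\Omega(u^*(\rho)-u)_+\,f .
\]
If $t<u^*(\rho)$, then $r(t)<\rho$. So \eqref{eq:vol} gives $|\{u<u^*(\rho)\}|\le|B_\rho|$. Differentiate $N$ from the left and use \eqref{eq:diff}. For almost every $\rho<\varrho(\Omega)$ we obtain
\begin{equation}\label{eq:ode}
q(\rho)\big((u^*)'(\rho)\big)^k\le k\int_{\{u<u^*(\rho)\}}f\le k\int_{B_\rho}f^\sharp=q(\rho)V'(\rho)^k .
\end{equation}
Since $u^*$ tends to $0$ at $\varrho(\Omega)\le R$, it follows that $u^*\ge V$. Hence $V(r(t))\le u^*(r(t))\le t$, which is \eqref{eq:main}.

Now let $u$ be general. Fix $t$ with $\min u<t<0$, and let $0<\eps<-t$. The set $K=\{u\le-\eps\}$ is compact in $\Omega$. Choose $F\in\cA_{k-1}$ with $K\subset F$ and $r_{k-2}(F)\le R+\eps$. Let $f_0=\sigma_k(D^2u)$ on $\{D^2u\in\Gamma_k\}$, and $f_0=0$ elsewhere. This function is continuous in $\Omega$, and $f_0\le f$ almost everywhere. So there is a positive $f_\eps\in C^\infty(\overline F)$ with
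\[
f_\eps>f_0\ \text{ on }K,\qquad\int_F(f_\eps-f\mathbf 1_\Omega)_+\le\eps .
\]
Because $F\in\cA_{k-1}$, the theorem of Caffarelli--Nirenberg--Spruck \cite{CNS3} provides a strictly $k$-convex $w\in C^\infty(\overline F)$ with $\sigma_k(D^2w)=f_\eps$ in $F$ and $w=0$ on $\partial F$. This function is negative in $F$.

We claim that $w\le u+\eps$ on $K$. The claim holds where $u=-\eps$. At a positive interior maximum of $w-u-\eps$ we would have $D^2u\ge D^2w$. This would give $f_0\ge f_\eps$, which is false. Thus $\{u\le t\}\subset\{w\le t+\eps\}$.

Put $\rho=\varrho(\{u\le t\})$, which is positive by \eqref{eq:vol}. The first case, applied to $w$, gives
\[
-\int_{\rho}^{R+\eps}\Big(\frac{k}{q(\tau)}\Big(\eps+\int_{B_\tau}f^\sharp\Big)\Big)^{1/k}d\tau\le t+\eps .
\]
Letting $\eps\to0$ proves \eqref{eq:main} for $t>\min u$. The case $t=\min u$ follows because $V$ and $\varrho$ are monotone. The comparison of measures then follows from \eqref{eq:vol}.

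Finally, suppose that $u$ is a $k$-convex solution with $f>0$, and that $\min u=V(0)$. Then $u<0$ in $\Omega$, and equality holds in \eqref{eq:ode} for almost every $\rho<\varrho(\Omega)$. Since $u^*(\rho)<0$ and $f>0$, this gives
\[
\int_{B_\rho}f^\sharp=\int_{\{u<u^*(\rho)\}}f<\int_\Omega f .
\]
Hence $|B_\rho|<|\Omega|$. Together with \eqref{eq:vol}, this shows that $|\Omega|=|B_{\varrho(\Omega)}|$.

Exhaust $\Omega$ by compact sets $K_i$. By \eqref{eq:perim}, there are smooth sets $G_i\supset K_i$ with $r_0(G_i)\le\varrho(\Omega)+1/i$. The isoperimetric inequality gives $\limsup|G_i|\le|\Omega|$, so $\mathbf 1_{G_i}\to\mathbf 1_\Omega$ in $L^1$. By lower semicontinuity, the perimeter of $\Omega$ is at most that of $B_{\varrho(\Omega)}$. The equality case of the isoperimetric inequality shows that $\Omega$ is a ball up to a null set.
\end{proof}

\begin{rem}
Trudinger's formulation in \cite{Tr2} uses $r_{k-2}$ of the sublevel sets on every $\Omega\in\cA_{k-1}$. We recover that formulation when the sublevel sets are outward minimizing, in particular when $\Omega$ is convex. In general we obtain it with $\varrho$ in place of $r_{k-2}$. The resulting sharp bounds for the distribution function of $u$, and hence for all its $L^p$ norms, are the same.
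\end{rem}

\end{document}
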